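\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\gT}{{\mathcal T}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\bR}{\overline{\mathcal R}}
\newcommand{\core}{\mathrm{core}}
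\newcommand{\fin}{\mathrm{fin}}
\newcommand{\rel}{\,\mathrm{rel}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Soc}{\mathrm{Soc}}
\newcommand{\Sym}{\mathrm{Sym}\,}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\qed}{{\hfill$\boxtimes$}}

\begin{document}

\title{Resonant Hypergeometric Systems,\\ Syzygies and Algebraic Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Part I proves a connectivity theorem of Nori's type for hypersurfaces $Z$ in a torus $\TT$, with arbitrary Newton polytope. Its range is given by the syzygies of the canonical module of the polytope. It yields Beilinson's Hodge conjecture for the top weight classes of a very general $Z$, in the form which allows $Z$ to be shrunk. Under explicit conditions on the polytope it also shows that Deninger's Steinberg symbol and the symbols with a constant entry exhaust the image of the regulator.

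Part II proves a mirror formula for algebraic cycles. Take a Calabi-Yau complete intersection of ample divisors in a smooth projective toric variety $\PP$. On a very general member of the mirror family, in codimensions above an explicit bound, the Abel-Jacobi image of the higher Chow groups in the Calabi-Yau Hodge structure is given degree by degree by the socle of $H^\ast(\PP,\QQ)$ modulo the class of the complete intersection. The classes come from cycles defined over $\QQ$, and their normal functions are derivatives of $\Gamma$-series. If the fan of $\PP$ is flag and the Calabi-Yau dimension is at least $4$, the bound excludes no codimension.
\end{abstract}

\begin{tabbing}
\textbf{Contents}\= \hspace{6mm}\= \\
Part I \> \> Introduction I\\
\> \ref{jacobian}. \> The Jacobian ring and the canonical module\\
\> \ref{regulators}. \> Extensions and regulators\\
\> \ref{top}. \> The special cases $p=m-1$ and $p=m$\\
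Part II \> \> Introduction II\\
\> \ref{quotient}. \> The quotient by the Calabi-Yau part\\
\> \ref{cycles}. \> Construction of the cycles\\
Conclusions\\
References
\end{tabbing}

\begin{center}\textbf{PART I}\end{center}

\section*{Introduction I}

Let $\Delta\subset\RR^m$ be a lattice polytope of dimension $m\geq2$, with lattice points $a_1,\ldots,a_N$. For $v\in(\CC^\ast)^N$ put
$$
f_v:=\sum_{j=1}^N v_jx^{a_j}\,,\qquad Z_v:=\{f_v=0\}\subset\TT:=(\CC^\ast)^m\,.
$$
Let $B\subset(\CC^\ast)^N$ be the open set where $f_v$ is nondegenerate. This means that for no face of $\Delta$, including $\Delta$ itself, does the corresponding part of $f_v$ have a singular zero in $\TT$. The cohomology of the pair $(\TT,Z_v)$ is then concentrated in degree $m$. The groups
$$
H_v:=H^m(\TT\rel Z_v,\QQ)
$$
form an admissible variation of mixed Hodge structure $H$ on $B$, with weights between $m-1$ and $2m$. There is an exact sequence
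\begin{equation}\label{eq:four}
0\to H^{m-1}(\TT)\to H^{m-1}(Z_v)\to H_v\to H^m(\TT)\to0\,.
\end{equation}
Fix a smooth projective toric variety $X$ whose fan refines the normal fan of $\Delta$. The closure $Y_v$ of $Z_v$ in $X$ is smooth. The image of $H^{m-1}(Y_v)$ in $H_v$ is the fibre of $V:=W_{m-1}H$. We write
\begin{equation}\label{eq:VHU}
0\to V\to H\to U\to0\,.
\end{equation}

Stienstra \cite{sti}, using Batyrev's work \cite{bat}, identified $H$ with a resonant GKZ system and, when $\Delta$ has a unimodular regular triangulation, solved that system by $\Gamma$-series. In remark 6 of his paper he connects (\ref{eq:four}) with the Steinberg symbol $\{x_1,\ldots,x_m\}$ studied by Deninger \cite{den}. He asks there for a theory which unites the variations, the mixed motives and the hypergeometric systems.

\emph{We take up the following form of this problem: which extensions of Hodge structures come from cycles on a very general $Z_v$ or $Y_v$, and does the hypergeometric system contain all of them?}

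A cycle on a very general fibre need not be defined over the field $\CC(v)$. So one has to allow every \emph{base change} $S\to B$. By this we shall mean a smooth morphism from a connected quasi-projective variety.

The answer depends on a piece of commutative algebra. Let $\Lambda\subset\RR^{m+1}$ be the cone spanned by the vectors $\ga_j:=(1,a_j)$. Let $\cS_\Lambda:=\CC[\Lambda\cap\ZZ^{m+1}]$, graded by the first coordinate. Let $\omega\subset\cS_\Lambda$ be the ideal spanned by the interior lattice points. Both are finite modules over $\cP:=\CC[y_1,\ldots,y_N]$, where $y_j$ acts as the monomial with exponent $\ga_j$.

\begin{definition}
\hspace{3mm}$e_i:=\max\{\,q-j\;|\;0\leq j\leq i,\ \Tor_j^{\cP}(\omega,\CC)_q\neq0\,\}$.
\end{definition}

Thus $\omega$ has generators in degrees $\leq e_0$ and relations in degrees $\leq e_1+1$.

\begin{theorem}\label{connect}
For every $\Delta$ and every base change $S\to B$
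$$
F^pH^i(S,H)=0\qquad\text{if }\ p\geq i+e_i\,.
$$
If $i+2e_i\leq m$, then $H^i(S,H)=0$.
\end{theorem}

\begin{definition}\label{verygen}
A point $v\in B$ is \emph{very general} if it has two properties. First, $v_1,\ldots,v_N$ are algebraically independent over $\QQ$. Second, a flat rational germ of $H$ or of $\mathrm{End}\,V$ which lies in some $F^p$ at $v$ lies in $F^p$ near $v$.
\end{definition}

This excludes countably many locally closed analytic subsets of lower dimension.

For a variation $E$ let $E^\fin$ be the subvariation of vectors with finite monodromy orbit. By theorem \ref{connect}, $H^\fin=0$ if $2e_0\leq m$.

We write $H^m_\cM(-,\QQ(p))=CH^p(-,2p-m)_\QQ$ for motivic cohomology and $H^m_\cH$ for absolute Hodge cohomology \cite{bei}. Unadorned $\Hom$ and $\Ext$ refer to mixed Hodge structures. Since $Z_v$ is affine of dimension $m-1$, the regulator is a map
\begin{equation}\label{eq:reg}
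H^m_\cM(Z_v,\QQ(p))\to H^m_\cH(Z_v,\QQ(p))=\Ext^1(\QQ(-p),H^{m-1}(Z_v))\,.
\end{equation}
For the compact variety we define
$$
\AJ^p_v:=\text{image of }\ H^m_\cM(Y_v,\QQ(p))_{\hom}\to\Ext^1(\QQ(-p),V_v)\,.
$$
Homological triviality is a restriction only if $2p=m$. The connecting maps of (\ref{eq:VHU}) are denoted by $\delta$, and by $\delta_v$ on a fibre.

\begin{theorem}\label{regthm}
Let $v$ be very general and $p>e_1$.
\begin{enumerate}
\item The image of (\ref{eq:reg}) in $\Ext^1(\QQ(-p),H_v)$ comes from $\Ext^1(\QQ(-p),H^\fin_v)$.
\item Assume $H^\fin=0$. If $p<m$, the map (\ref{eq:reg}) is zero. If $p=m$, its image is spanned by the regulators of the symbols
$$
\{x_1,\ldots,x_m\}\quad\text{and}\quad\{t,x_1,\ldots,\widehat{x_i},\ldots,x_m\}\qquad(t\in\CC^\ast,\ 1\leq i\leq m)\,.
$$
\item Assume $H^\fin=0$. Then $\AJ^p_v\subset\delta_v\,\Hom(\QQ(-p),U_v^\fin)$. In particular $\AJ^p_v$ has finite dimension.
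\end{enumerate}
\end{theorem}

For $p=m-1$ and $p=m$ the condition on the syzygies can fail only for very special polytopes. Let $X_\Delta\subset\PP^{N-1}$ be the closure of the image of $x\mapsto(x^{a_1}:\ldots:x^{a_N})$. Its codimension is $r:=N-m-1$. A variety spanning its projective space has \emph{minimal degree} if its degree is its codimension plus $1$.

\begin{theorem}\label{topthm}
Let $v$ be very general.
\begin{enumerate}
\item For every $\Delta$, each class in $H^{m-1}(Z_v,\QQ(m-1))\cap F^0$ becomes, on a dense Zariski open subset, a $\QQ$-linear combination of forms $d\log g_1\wedge\ldots\wedge d\log g_{m-1}$. If $\deg X_\Delta>r+1$, this holds on $Z_v$ itself, with coordinates of $\TT$ as the $g_i$.
\item If $\deg X_\Delta>r+2$ and $X_\Delta$ lies on no $(m+1)$-dimensional variety of minimal degree, then theorem \ref{regthm} applies with $p=m$.
\end{enumerate}
\end{theorem}

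Part (i) is Beilinson's Hodge conjecture \cite{bei} for these classes. When $\deg X_\Delta=r+1$ we obtain it only at the generic point of $Z_v$; see \cite{djl} for this version. For curves the hypothesis in (ii) implies $H^\fin=0$, because then $e_0=1$. In Part II we show that the inclusion in theorem \ref{regthm}(iii) is an equality for the mirrors of ample complete intersections, and we compute both sides.

\begin{remark}\textup{
The passage from exact Koszul complexes to statements on cycles is due to Green and Voisin (see \cite{green2}) and to Nori \cite{nori}. Green and M\"uller-Stach \cite{gms} drew the consequences for Deligne cohomology. Effective bounds for sufficiently ample hypersurfaces in smooth projective varieties are in \cite{par,nagel,otw}. Asakura and Saito \cite{as1,as2} treat open complete intersections in projective space, including Beilinson's conjecture. Keast and Kerr \cite{kk} obtain vanishing theorems for normal functions over locally symmetric varieties. Here the toric variety of $\Delta$ may be singular and no positivity is assumed. Both points are needed for mirror families, whose polytopes have very few lattice points.}
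\end{remark}

\begin{example}\label{simplex}\textup{
Let $\Delta$ be $d$ times the standard simplex. For $d\geq m+2$, Green's vanishing theorem for projective space \cite{green1} gives $e_0=e_1=1$. Then theorem \ref{regthm} covers all $p\geq2$, as one expects from the Green-Voisin theorem. For the quintic threefold $e_0=1$ and $e_1=2$, and $\AJ^2_v$ has infinite dimension by Clemens \cite{cle}. So the hypothesis $p>e_1$ cannot be weakened to $p\geq e_1$.}
\end{example}

\section{The Jacobian ring and the canonical module}\label{jacobian}

Stienstra works with the pair $(\TT\times\CC^\ast,\widetilde Z_v)$, where $\widetilde Z_v$ is given by $w=f_v(x)$ and $w$ is the coordinate on $\CC^\ast$. The graph of $f_v$ in $\TT\times\CC$ is a deformation retract, and it meets the divisor $w=0$ transversally in $Z_v$. The Gysin sequence of this divisor therefore gives an isomorphism of variations
$$
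H^{m+1}(\TT\times\CC^\ast\rel\widetilde Z_v)\simeq H_v(-1)\,.
$$
We use it to transport his results to $H$.

Let $s_0,\ldots,s_m\in\cP_1$ be the components of $\sum_jv_jy_j\ga_j$. For $v\in B$ they form a regular sequence on $\cS_\Lambda$. The \emph{Jacobian ring} is $\cJ:=\cS_\Lambda/(s_0,\ldots,s_m)$. Its dimension is the normalized volume of $\Delta$, which is also the rank of $H$ \cite{bat}.

\begin{proposition}\label{higgs}
\textup{(\cite{bat}; \cite{sti} theorem 7 and \S6)}
The bundle $H\otimes\cO_B$ has algebraic sections $\xi_\mu$, for $\mu\in\Lambda\cap\ZZ^{m+1}$, with
$$
\nabla_{\partial/\partial v_j}\,\xi_\mu=\xi_{\mu+\ga_j}\,.
$$
Those with $\deg\mu\leq k$ span $F^{m-k}$. At $v$ they induce isomorphisms $\cJ_k\simeq\mathrm{gr}_F^{m-k}H_v$, under which $\nabla_{\partial/\partial v_j}$ induces multiplication by $y_j$.\qed
\end{proposition}

\begin{lemma}\label{koszul}
Let $W\to\cP_1$ be a surjection of finite dimensional vector spaces. The Koszul complex with terms
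\begin{equation}\label{eq:koszul}
K^j:=\cJ_{m-p+j}\otimes\textstyle\bigwedge^jW^\vee\qquad(j\geq0)
\end{equation}
is exact at $K^j$ if $p\geq j+e_j$.
\end{lemma}
\textbf{proof:}
The ring $\cS_\Lambda$ is Cohen-Macaulay of dimension $m+1$, with graded canonical module $\omega$ (\cite{bh} theorem 6.3.5). So $s_0,\ldots,s_m$ is also regular on $\omega$. Put $\overline\omega:=\omega/(s_0,\ldots,s_m)\omega$. Then $\overline\omega(m+1)$ is the canonical module of the Artinian ring $\cJ$, that is, its graded dual. Thus $\cJ_k$ is dual to $\overline\omega_{m+1-k}$, compatibly with the action of $\cP$.

The dual of (\ref{eq:koszul}) has terms $\overline\omega_{p+1-j}\otimes\bigwedge^jW$, and its homology is $\Tor_j^{\Sym W}(\overline\omega,\CC)_{p+1}$.

Put $\overline\cP:=\cP/(s_0,\ldots,s_m)$. The kernel $W_0$ of $W\to\overline\cP_1$ acts by zero on $\overline\omega$. A minimal free resolution of $\omega$ over $\cP$ reduces to one of $\overline\omega$ over $\overline\cP$. After choosing a complement to $W_0$ we therefore get
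$$
\Tor_j^{\Sym W}(\overline\omega,\CC)_{p+1}\simeq\bigoplus_{l=0}^j\Tor^\cP_{j-l}(\omega,\CC)_{p+1-l}\otimes\textstyle\bigwedge^lW_0\,.
$$
Every summand vanishes if $p+1-j>e_j$.\qed

\

For the mixed Hodge structure on the cohomology of an admissible variation, and for its functorial properties, we refer to Saito \cite{saito}.

\

\noindent\textbf{proof of theorem \ref{connect}:}
Consider the subcomplex of the holomorphic de Rham complex of $H$ on $S$ with terms $F^{p-j}(H\otimes\cO_S)\otimes\Omega^j_S$. Call it $F^p\mathrm{DR}$. Its graded pieces $\mathrm{gr}_F^q\mathrm{DR}$, for $q\geq p$, are $\cO_S$-linear complexes of vector bundles.

By proposition \ref{higgs}, the fibre of $\mathrm{gr}_F^q\mathrm{DR}$ at $s$ is (\ref{eq:koszul}), with $W=T_sS$ and with $q$ in place of $p$. Let $p\geq i+e_i$. Since $e_0\leq e_1\leq\ldots$, lemma \ref{koszul} shows that all these fibres are exact in degrees $\leq i$. So the graded pieces are exact in degrees $\leq i$, and so is $F^p\mathrm{DR}$. Hence ${\mathbb H}^i(S,F^p\mathrm{DR})=0$.

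The Hodge filtration of $H^i(S,H)$ is defined by a filtered complex on a compactification of $S$, whose restriction to $S$ is the filtered de Rham complex. So $F^pH^i(S,H)$ lies in the image of ${\mathbb H}^i(S,F^p\mathrm{DR})$, and it vanishes.

A mixed Hodge structure with $F^p=0$ has weights $\leq2p-2$. The weights of $H^i(S,H)$ are $\geq m-1+i$. So this group is zero if $m-1+i>2(i+e_i)-2$, which is the inequality $i+2e_i\leq m$.\qed

\section{Extensions and regulators}\label{regulators}

We write $\Hom_S$ and $\Ext^1_S$ for morphisms and extensions of admissible variations on $S$. The image of $\pi_1(S)$ has finite index in $\pi_1(B)$. So if $E$ is a variation on $B$, its flat sections over $S$ take values in $E^\fin$.

\begin{lemma}\label{constant}
If a class in $\Ext^1_S(\QQ(-p),E)$ splits as an extension of local systems, then it comes from $\Ext^1(\QQ(-p),H^0(S,E))$.
\end{lemma}
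\textbf{proof:}
Let $E'$ be the middle term. By the theorem of the fixed part \cite{sz}, $H^0(S,E')$ is a constant subvariation of $E'$. By hypothesis it is an extension of $\QQ(-p)$ by $H^0(S,E)$. Its push-out along $H^0(S,E)\to E$ is $E'$.\qed

\begin{proposition}\label{ext}
Let $p>e_1$. Every class in $\Ext^1_S(\QQ(-p),H)$ comes from $\Ext^1(\QQ(-p),H^0(S,H))$. If $H^\fin=0$, then
$$
\delta:\ \Hom_S(\QQ(-p),U)\stackrel{\simeq}{\longrightarrow}\Ext^1_S(\QQ(-p),V)\,.
$$
\end{proposition}
\textbf{proof:}
The underlying extension of local systems is classified by the connecting map $\QQ(-p)\to H^1(S,H)$. This is a morphism of mixed Hodge structures. Its image lies in $F^p$, which is zero by theorem \ref{connect}. Now apply lemma \ref{constant}.

If $H^\fin=0$, it follows that $\Hom_S(\QQ(-p),H)$ and $\Ext^1_S(\QQ(-p),H)$ both vanish. The long exact sequence of (\ref{eq:VHU}) gives the last assertion.\qed

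\

\noindent\textbf{proof of theorem \ref{regthm}:}
A class $\zeta$ in the motivic cohomology of $Z_v$ or $Y_v$ is defined over a finitely generated field $K$ with $\QQ(v)\subset K\subset\CC$. The $v_j$ are algebraically independent. So $K$ is the function field of a $\QQ$-variety $S_0$ which is smooth over $B$, and after shrinking $S_0$ the class $\zeta$ extends to the family over $S_0$. The inclusion $K\subset\CC$ is a complex point $s$ of $S_0$ above $v$. Let $S$ be the component of $S_0(\CC)$ which contains $s$.

\textbf{(i)} Take the regulator of the extended class and its boundary in the absolute Hodge cohomology of the pair $(\TT\times S,Z_S)$. The fibrewise cohomology of this pair is $H$, placed in degree $m$. So we get a class in $\Ext^1_S(\QQ(-p),H)$, whose fibre at $s$ is the image of $\zeta$. Proposition \ref{ext} applies.

\textbf{(ii)} By (i), the regulator of $\zeta$ is killed by the second map of the exact sequence
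$$
H^m_\cH(\TT,\QQ(p))\to H^m_\cH(Z_v,\QQ(p))\to\Ext^1(\QQ(-p),H_v)\,.
$$
The group on the left is $\Hom(\QQ,\QQ(p-m))\oplus\Ext^1(\QQ,\QQ(p-m+1))^m$. It is zero for $p<m$. For $p=m$ it is $\QQ\oplus(\CC^\ast\otimes\QQ)^m$, which is spanned by the regulators of the listed symbols.

\textbf{(iii)} A homologically trivial class on $Y_v$ remains so on all fibres over $S$. It defines an element of $\Ext^1_S(\QQ(-p),V)$. By proposition \ref{ext} this element is $\delta(\gamma)$ for some $\gamma:\QQ(-p)\to U$ over $S$. Take the fibre at $s$.\qed

\section{The special cases $p=m-1$ and $p=m$}\label{top}

We use the $K_{p,1}$ theorem of Green (\cite{green1} theorem 3.c.1; see \cite{np} for singular varieties). It concerns an irreducible projective variety of dimension $m$ and codimension $r$ which spans $\PP^{N-1}$, with homogeneous coordinate ring $\cP/I$, and says:
\begin{itemize}
\item If $r\geq1$ and $\Tor_r^\cP(\cP/I,\CC)_{r+1}\neq0$, the variety has degree $r+1$.
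\item If $r\geq2$ and $\Tor_{r-1}^\cP(\cP/I,\CC)_r\neq0$, the variety has degree $\leq r+2$ or lies on an $(m+1)$-dimensional variety of minimal degree.
\end{itemize}

\begin{lemma}\label{kp1}
If $\deg X_\Delta>r+1$, then $e_0\leq m-1$. Under the hypothesis of theorem \ref{topthm}(ii), $e_1\leq m-1$.
\end{lemma}
\textbf{proof:}
The first hypothesis forces $r\geq1$. The second forces $r\geq2$, because $\PP^{m+1}$ has minimal degree.

Since $\omega=\Ext^r_\cP(\cS_\Lambda,\cP(-N))$, the space $\Tor_j^\cP(\omega,\CC)_q$ is dual to $\Tor^\cP_{r-j}(\cS_\Lambda,\CC)_{N-q}$. The inequality $q-j\geq m$ is equivalent to $N-q\leq(r-j)+1$. So we must show that $\Tor_l^\cP(\cS_\Lambda,\CC)$ vanishes in degrees $l$ and $l+1$: for $l=r$ in the first case, and for $l=r$ and $l=r-1$ in the second.

The ring $\cS_\Lambda$ agrees with $\cP$ in degrees $0$ and $1$. This gives the vanishing in degree $l$, as $l\geq1$. In degree $2$ it contains $(\cP/I)_2$, where $I$ is the ideal of $X_\Delta$. So the Koszul complexes of $\cS_\Lambda$ and $\cP/I$ have the same $l$-th homology in degree $l+1$. The $K_{p,1}$ theorem finishes the proof.\qed

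\

\noindent\textbf{proof of theorem \ref{topthm}:}
Part (ii) is the second half of the lemma. For (i), let $\alpha$ be a rational class in $F^{m-1}H^{m-1}(Z_v)$.

Suppose $\deg X_\Delta>r+1$. The image of $\alpha$ in $H_v$ extends to a flat germ in $F^{m-1}$, since $v$ is very general. As $m-1\geq e_0$, the complex $F^{m-1}\mathrm{DR}$ is exact in degree $0$. So the germ is zero, and $\alpha$ comes from $H^{m-1}(\TT)$ by (\ref{eq:four}).

Suppose $\deg X_\Delta=r+1$. The differences $a_i-a_j$ generate a sublattice $M'\subset\ZZ^m$ of finite index. Let $\TT\to\TT'$ be the corresponding isogeny. Its kernel acts on the whole family. It fixes $\xi_0$, because $F^mH_v\simeq H^m(\TT,\CC)$, and therefore it fixes the derivatives $\xi_{\ga_j}$. So it acts trivially on $F^{m-1}H_v$, and by (\ref{eq:four}) also on $F^{m-1}H^{m-1}(Z_v)$. Thus $\alpha$ descends to the hypersurface $Z'\subset\TT'$. It now suffices to find a dense open subset of $Z'$ whose cohomology ring is generated by the classes $d\log g$ of units $g$.

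With respect to $M'$ the polytope has $N$ lattice points and volume $N-m$. So its $h^\ast$-polynomial has degree $\leq1$. By the classification of Batyrev and Nill \cite{bn}, the equation of $Z'$ is, in suitable coordinates, one of
$$
\sum_{j=1}^{m-1}u_jP_j(t)+P_m(t)=0\,,\qquad\qquad\sum_{j=1}^{m-2}u_j+P(t_1,t_2)=0\,.
$$
Here the $P_j$ are nonzero polynomials and $P$ defines a smooth conic.

In the first case remove the zeros of the $P_j$. What remains is the product of an open subset of the line and a hyperplane arrangement complement, and both have the required property.

In the second case $Z'$ is an open subset of a line if $m=2$. If $m>2$, remove the zeros of $P$. What remains is the product of a hyperplane arrangement complement and the complement of a conic and three lines in $\PP^2$. Project this surface from a general point of the conic and remove finitely many fibres. It becomes the complement of four disjoint sections in a trivial $\CC$-bundle over an open subset of the line. The Leray-Hirsch theorem gives the required property.\qed

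\

\begin{center}\textbf{PART II}\end{center}

\section*{Introduction II}

We now pass to the situation in which \cite{sti} interprets the $\Gamma$-series in terms of mirror symmetry. The \emph{core} of a triangulation is the intersection of its maximal simplices.

\begin{condition}\label{corecond}
$\Delta$ has a unimodular regular triangulation $\gT$ whose core has vertices $a_1,\ldots,a_\kappa$, with $\kappa\geq1$, and is not contained in the boundary of $\Delta$. Moreover $D:=m+1-2\kappa$ is positive.
\end{condition}

Let $\LL\subset\ZZ^N$ be the lattice of relations between the $\ga_j$. Let $\cR$ be the graded $\QQ$-algebra generated by $c_1,\ldots,c_N$, with relations $\sum_jc_j\ga_j=0$ and $\prod_{j\in I}c_j=0$ for each $I$ which is not a simplex of $\gT$. Put $c_\core:=c_1\cdots c_\kappa$ and
\begin{equation}\label{eq:psi}
\Psi:=\sum_{\lambda\in\LL}\ \prod_{j=1}^N\frac{\Gamma(1+c_j)}{\Gamma(1+c_j+\lambda_j)}\,v_j^{\lambda_j+c_j}\,.
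\end{equation}
We need the following results from \cite{sti} (proposition 3, \S9 and theorem 10).

\begin{proposition}\label{stienstra}
Assume condition \ref{corecond}.
\begin{enumerate}
\item $\omega$ is the principal ideal generated by the monomial with exponent $\ga_0:=\ga_1+\ldots+\ga_\kappa$. The derivatives of $\xi_{\ga_0}$ span $V\otimes\cO$.
\item $\cR$ is the rational cohomology ring of a smooth projective toric variety $\PP_\gT$ of dimension $D+\kappa$. The divisor classes $-c_1,\ldots,-c_\kappa$ add up to the anticanonical class.
\item On a domain in $B$, taken in the coordinates $\log v_j$, there is an isomorphism $H\otimes\cO\simeq\cR\otimes\cO$ under which the flat sections are the constants, $\xi_0$ is $\Psi$, and $V\otimes\cO$ is $c_\core\cR\otimes\cO$. The domain is stable under $\log v_j\mapsto\log v_j+2\pi i$. With a suitable orientation, the corresponding monodromy is $\exp N_j$ with $N_j=2\pi i\,c_j$.\qed
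\end{enumerate}
\end{proposition}

The A-side of mirror symmetry is the $D$-dimensional complete intersection in $\PP_\gT$ with classes $-c_1,\ldots,-c_\kappa$. The B-side is the variation $V$. Our complete result requires

\begin{condition}\label{ample}
The classes $-c_1,\ldots,-c_\kappa$ are ample.
\end{condition}

Every decomposition of the anticanonical class of a smooth projective toric variety into ample classes, with $D>0$, leads to these two conditions; the construction is at the end of \cite{sti}. For $\kappa=1$ one gets Batyrev's mirror families of toric Fano manifolds.

\begin{definition}
Let $\rho$ be the largest cardinality of a minimal non-face of $\gT$, or equivalently of a primitive collection of $\PP_\gT$. Put
$$
\bR:=\cR/c_\core\cR\,,\qquad\Soc:=\{\gamma\in\bR\;|\;c_j\gamma=0\text{ for all }j\}\,.
$$
The homogeneous part of $\Soc$ of degree $k$ is denoted by $\Soc_k$.
\end{definition}

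The fan is called \emph{flag} if $\rho=2$.

\emph{We shall prove that under conditions \ref{corecond} and \ref{ample}
$$
\AJ^p_v\simeq\Soc_{m-p}\qquad\text{for }p\geq\kappa+\rho\text{ and }v\text{ very general.}
$$
The left side concerns cycles on the B-side. The right side is computed from intersection numbers on the A-side.}

\begin{remark}\textup{
Doran and Kerr \cite{dk} construct cycles from the symbol $\{x_1,\ldots,x_m\}$ on tempered pencils, in which the coefficients on the boundary of $\Delta$ are fixed. Golyshev, Kerr and Sasaki \cite{gks} relate higher normal functions on mirror pencils to the Ap\'ery constants of Fano manifolds. Huang, Lian, Yau and Zhu \cite{hlyz} realize the solutions of a GKZ system which are not periods as chain integrals. These works produce extensions. Our theorem determines all of them when every coefficient varies.}
\end{remark}

\section{The quotient by the Calabi-Yau part}\label{quotient}

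\emph{Condition \ref{corecond} is in force from here on.}

\begin{lemma}\label{taylor}
$e_i\leq\kappa+i(\rho-1)$. In particular $H^\fin=0$.
\end{lemma}
\textbf{proof:}
Since $\gT$ is unimodular and regular, $\cS_\Lambda$ is the quotient of $\cP$ by the toric ideal, and this ideal has the Stanley-Reisner ideal of $\gT$ as an initial ideal (\cite{stur} chapter 8). Graded Betti numbers can only increase on passing to an initial ideal. The Taylor resolution of the monomial ideal then shows $\Tor_j^\cP(\cS_\Lambda,\CC)_q=0$ for $q>j\rho$. Finally $\omega\simeq\cS_\Lambda(-\kappa)$. The last assertion follows from $2e_0=2\kappa\leq m$.\qed

\begin{lemma}\label{faces}
Assume condition \ref{ample}.
\begin{enumerate}
\item $\Psi\equiv v^c:=\prod_jv_j^{c_j}$ modulo $c_\core$.
\item Every proper face of $\Delta$ is a simplex of $\gT$.
\end{enumerate}
\end{lemma}
\textbf{proof:}
The lattice $\LL$ is $H_2(\PP_\gT,\ZZ)$, with $c_j\cdot\lambda=\lambda_j$. Let $\lambda\in\LL$ be nonzero, and suppose that $\{j\,|\,\lambda_j<0\}$ lies in a maximal simplex $I$. Every nef class is a nonnegative combination of the $c_j$ with $j\notin I$. So $\lambda$ lies in the Mori cone, and condition \ref{ample} gives
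\begin{equation}\label{eq:neg}
\lambda_1<0\,,\ \ldots\,,\ \lambda_\kappa<0\,.
\end{equation}

\textbf{(i)} The term of (\ref{eq:psi}) with index $\lambda$ is divisible by $\prod_{\lambda_j<0}c_j$. For $\lambda\neq0$ this product is zero or, by (\ref{eq:neg}), divisible by $c_\core$.

\textbf{(ii)} Suppose $\gT$ subdivides a face nontrivially. Two adjacent maximal simplices of that face give a relation $\lambda\neq0$ which is supported on the face and whose negative entries lie in their common facet. By (\ref{eq:neg}) the face contains the core. Hence it is $\Delta$.\qed

\

Put $\theta_j:=v_j\,\partial/\partial v_j$. The rational flat sections of $H$ span $\cR\otimes\CC$. So we can fix one, say $\varepsilon\in\cR\otimes\CC$, whose component $\varepsilon_0$ in degree $0$ is not zero.

\begin{proposition}\label{socle}
The isomorphism of proposition \ref{stienstra} embeds $U^\fin\otimes\CC$ in $\Soc\otimes\CC$. Under condition \ref{ample} the local system $U$ is unipotent, $U^\fin$ is constant on $B$, and
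$$
U^\fin\simeq\bigoplus_k\Soc_k\otimes\QQ(k-m)\,.
$$
Let $\gamma\in\Soc_k$ be represented by a homogeneous polynomial $G(c)$ with rational coefficients. Then $\delta(\gamma)$ is the normal function represented by
\begin{equation}\label{eq:nu}
\nu_\gamma:=(2\pi i)^k\big(\,\varepsilon_0\,G(\theta)\Psi-G(c)\,\varepsilon\,\big)\ \in\ c_\core\cR\otimes\cO\,.
\end{equation}
\end{proposition}
\textbf{proof:}
A vector of $\bR\otimes\CC$ with finite orbit under the unipotent operators $\exp N_j$ is killed by all $c_j$. This proves the first assertion.

Now assume condition \ref{ample}. As a module over the algebraic differential operators on $B$, the connection $U\otimes\cO_B$ is generated by the class of $\xi_0$. The connection
\begin{equation}\label{eq:kummer}
\Big(\,\bR\otimes\cO_B\,,\ d+\sum_jc_j\,\frac{dv_j}{v_j}\,\Big)
\end{equation}
is generated by $1$. By lemma \ref{faces}(i), both generators have the same annihilator as the $\bR\otimes\CC$-valued function $v^c$. So the two connections are isomorphic on all of $B$. Hence $U$ is unipotent, $U^\fin\otimes\CC=\Soc\otimes\CC$ is constant, and $N_j$ is the logarithm of the monodromy of $U$ around $v_j=0$.

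The graded pieces $\mathrm{gr}^WU$ are semisimple by Deligne's theorem. Being unipotent, they have trivial monodromy. The relative weight filtration of $N_j$ exists by admissibility, and must then equal $W$. So $N_jW_l\subset W_{l-2}$ on $U$.

The flat section $G(N)\varepsilon=(2\pi i)^kG(c)\varepsilon$ of $H$ is rational. As $\gamma$ lies in the socle, its image in $U$ is $(2\pi i)^k\varepsilon_0\gamma$. By the previous paragraph this image lies in $W_{2m-2k}U$.

The section $(2\pi i)^k\varepsilon_0G(\theta)\Psi$ lies in $F^{m-k}$. It has the same image in $U$, since $G(\theta)v^c=\gamma v^c=\gamma$ in $\bR\otimes\cO$.

So $(2\pi i)^k\varepsilon_0\gamma$ is a Hodge class of type $(m-k,m-k)$, and such classes span $U^\fin$. The extension $\delta(\gamma)$ is represented by the difference between a lift in $F^{m-k}$ and a rational lift. That difference is (\ref{eq:nu}).\qed

\section{Construction of the cycles}\label{cycles}

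\emph{In this section conditions \ref{corecond} and \ref{ample} hold, and $p$ is arbitrary.} Since $U$ has weights $\geq m$, the space $\Soc_{m-p}$ is zero unless $2p\geq m$. So we may assume $2p\geq m$, and then $p\geq\kappa$.

Put $B_0:=(\CC^\ast)^N$. The monomials $x^{a_j}$ generate a line bundle on $X$. Let $\cY\subset X\times B_0$ be the zero locus of the section $\sum_jv_jx^{a_j}$, and let $\pi:\cY\to B_0$ be the projection. The morphism $\pi$ is projective. The variety $\cY$ is defined over $\QQ$, and it is smooth because it is open in a vector bundle over $X$.

\begin{lemma}\label{tate}
The map $H^m_\cM(\cY/\QQ,\QQ(p))\to\Hom(\QQ(-p),H^m(\cY,\QQ))$ is surjective.
\end{lemma}
\textbf{proof:}
Over a torus orbit $O\subset X$ only the monomials from one face of $\Delta$ survive. We can absorb them into the $v_j$. The part of $\cY$ above $O$ then becomes the product of $O$ and a subvariety $\{\sum_{j\in I}v_j=0\}$ of $B_0$. The latter is a hyperplane arrangement complement over $\QQ$, or is empty. By localization and duality the motive of $\cY$ is mixed Tate over $\QQ$.

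The triangulated category of such motives has a $t$-structure \cite{lev}. Between objects of its heart there are no morphisms of degree $\geq2$. So $H^m_\cM(\cY/\QQ,\QQ(p))$ surjects onto the space of morphisms from $\QQ(-p)$ to the $m$-th cohomology object of $\cY$. The Hodge realization is exact and fully faithful on the heart (\cite{dg} proposition 2.14).\qed

\begin{lemma}\label{node}
For $\gamma\in\Soc_{m-p}$, the class of $\delta(\gamma)$ in $H^1(B,V)$ lies in the intersection cohomology group $IH^1(B_0,V)$.
\end{lemma}
\textbf{proof:}
The group $IH^1(B_0,V)$ consists of the classes in $H^1(B,V)$ which vanish on a small loop around a general point of each divisor in $B_0\setminus B$. Let $\tau$ be the monodromy of such a loop. If $\widetilde\gamma\in H$ lifts $\gamma$, the restriction of our class to the loop is $(\tau-1)\widetilde\gamma$ modulo $(\tau-1)V$. So it suffices to prove $(\tau-1)H=(\tau-1)V$.

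By lemma \ref{faces}(ii), the lattice points of a proper face are affinely independent. So every fibre of $\pi$ is transversal to the boundary orbits of $X$, and $B_0\setminus B$ is the locus where $Z_v$ is singular. This locus is irreducible, and dense in the cone over the dual variety of $X_\Delta$. If it is not a divisor there is nothing to prove. If it is a divisor, its general point gives a hypersurface with exactly one singular point, which is an ordinary double point (\cite{gkz} chapter 1). Here we use that $\TT$ embeds in $X_\Delta$.

Let $\sigma\in H^{m-1}(Y_v)$ be the class of the vanishing cycle, and let $\overline\sigma$ be its image in $V$. The monodromy of the pair $(\TT,Z_v)$ is the identity outside a Milnor ball. So $\tau-1$ on $H$ factors through the group $H^{m-1}_c$ of the Milnor fibre, and $(\tau-1)H\subset\QQ\overline\sigma$.

On $H^{m-1}(Y_v)$ the image of $\tau-1$ is exactly $\QQ\sigma$, by the Picard-Lefschetz formula and Poincar\'e duality. As $H^{m-1}(Y_v)\to V$ is surjective, $(\tau-1)V=\QQ\overline\sigma$.\qed

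\begin{proposition}\label{exist}
There is a linear map $\gamma\mapsto\Xi_\gamma$ from $\Soc_{m-p}$ to $H^m_\cM(\cY/\QQ,\QQ(p))$ with the following properties.
\begin{enumerate}
\item $\Xi_\gamma$ is homologically trivial on the fibres over $B$, and its normal function with values in $V$ is $\delta(\gamma)$.
\item $\delta_v$ is injective on $\Soc_{m-p}$ if $v$ is very general.
\item If $2p=m$, $D\geq3$, $\gamma\neq0$ and $v$ is very general, no nonzero multiple of $\Xi_\gamma|_{Y_v}$ is algebraically equivalent to zero.
\item The map $\gamma\mapsto\Xi_\gamma|_{Y_v}\in H^m_\cM(Y_v/\QQ,\QQ(p))$ is injective for all $v\in B(\QQ)$ outside a thin set.
\end{enumerate}
\end{proposition}
\textbf{proof:}
\textbf{(i)} The variation $V$ is a quotient of $R^{m-1}\pi_\ast\QQ|_B$, hence a direct summand. By the decomposition theorem \cite{saito}, $IH^1(B_0,V)$ is a direct summand of the mixed Hodge structure $H^m(\cY,\QQ)$. A class in this summand vanishes on the fibres over $B$, and the Leray spectral sequence returns its natural image in $H^1(B,V)$.

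The connecting map $H^0(B,U)\to H^1(B,V)$ is a morphism of mixed Hodge structures. So lemma \ref{node} attaches to $\gamma$ a morphism $\QQ(-p)\to H^m(\cY,\QQ)$. Lemma \ref{tate} lifts it to a motivic class $\Xi_\gamma$. We do this for a basis of $\Soc_{m-p}$ and extend linearly.

The normal function of $\Xi_\gamma$ and $\delta(\gamma)$ have the same class in $H^1(B,V)$. Since $H^0(B,V)=0$ by lemma \ref{taylor}, they coincide by lemma \ref{constant}.

\textbf{(ii)} If $\delta_v(\gamma)=0$, then $\gamma$ lifts to a rational class in $F^pH_v$. This class extends to a flat germ in $F^p$. Since $p\geq\kappa=e_0$, the complex $F^p\mathrm{DR}$ is exact in degree $0$, and the germ is zero.

\textbf{(iii)} The Abel-Jacobi invariant of an algebraically trivial cycle comes from a Hodge substructure of types $(p,p-1)$ and $(p-1,p)$. In view of (ii) it suffices to show that $V_v$ has no such substructure other than $0$.

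A Hodge projector onto such a substructure extends to a flat Hodge endomorphism near $v$, by definition \ref{verygen}. As $D\geq3$ we have $m-\kappa>p$. So the projector kills $\xi_{\ga_0}\in F^{m-\kappa}$ and all its derivatives. By proposition \ref{stienstra}(i) it is zero.

\textbf{(iv)} Fix a prime $\ell$ and put $E:=R^{m-1}\pi_\ast\QQ_\ell(p)|_B$. The $\ell$-adic classes of the $\Xi_\gamma$ define an extension $E'$ of the trivial representation $\Soc_{m-p}\otimes\QQ_\ell$ by $E$, for the arithmetic fundamental group of $B$. No nonzero vector of the quotient lifts to an invariant vector of $E'$. Indeed this already holds for the geometric fundamental group: $H^0(B,U)\to H^1(B,V)$ is injective, because $H^0(B,H)=0$.

For $v\in B(\QQ)$ outside a thin set, the Galois group of $\QQ$ has the same image in $\mathrm{GL}(E'_v)$ as the arithmetic fundamental group (\cite{serre} \S10.6). For these $v$, the $\ell$-adic Abel-Jacobi invariant of $\Xi_\gamma|_{Y_v}$ vanishes only if $\gamma=0$.\qed

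\begin{center}\section*{Conclusions}\end{center}

The two parts together give the following result.

\begin{theorem}\label{mainthm}
Assume condition \ref{corecond}. Let $S\to B$ be any base change and let $v$ be very general.
\begin{enumerate}
\item $H^i(S,H)=0$ whenever $(2\rho-1)\,i<D$.
\item If $p\geq\kappa+\rho$, then $\dim\AJ^p_v\leq\dim\Soc$.
\item Assume also condition \ref{ample}.
\begin{enumerate}
\item For every $p$, each $\gamma\in\Soc_{m-p}$ gives a class $\Xi_\gamma$ in $CH^p(\cY,2p-m)_\QQ$, defined over $\QQ$, with normal function (\ref{eq:nu}). A basis of $\Soc_{m-p}$ gives classes which are independent on $Y_v$, and on all fibres over $\QQ$ outside a thin set. If $2p=m$ and $D\geq3$, they are independent in the Griffiths group of $Y_v$.
\item If $p\geq\kappa+\rho$, these classes give isomorphisms
$$
\Soc_{m-p}\ \simeq\ \Ext^1_S(\QQ(-p),V)\ \simeq\ \AJ^p_v\,.
$$
So every admissible normal function with this twist, on any $S$, is motivic and is given by a $\Gamma$-series. If $D\geq2\rho$, this covers all $p\geq m/2$.
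\item Let $D\geq2\rho$. Let $E\supset V$ be a local system on $S$ such that $E/V$ becomes unipotent on a finite \'etale cover. Then the inclusion $V\subset H$ extends uniquely to a map $E\to H$. Since $H/V$ is unipotent, this property characterizes $H$ in terms of $V$ alone.
\end{enumerate}
\end{enumerate}
\end{theorem}
\textbf{Proof:}
\textbf{(i)}: theorem \ref{connect} and lemma \ref{taylor}.
\textbf{(ii)}: theorem \ref{regthm}(iii), lemma \ref{taylor} and proposition \ref{socle}.
\textbf{(iii}\textit{a}\textbf{)}: propositions \ref{socle} and \ref{exist}.
\textbf{(iii}\textit{b}\textbf{)}: propositions \ref{ext} and \ref{socle} give the first isomorphism. Theorem \ref{regthm}(iii) and proposition \ref{exist}(i),(ii) show that $\delta_v$ maps $\Soc_{m-p}$ bijectively onto $\AJ^p_v$. If $D\geq2\rho$ and $2p\geq m$, then $2p\geq2\kappa+2\rho-1$, so $p\geq\kappa+\rho$.
\textbf{(iii}\textit{c}\textbf{)}: by (i), $H^0$ and $H^1$ with coefficients in $H$ vanish on every finite \'etale cover of $S$. By d\'evissage and transfer, the local system $E/V$ has no nonzero map to $H$ and no nontrivial extension by $H$. So restriction from $E$ to $V$ is bijective on maps to $H$.\qed

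\begin{example}\textup{
Take $\PP_\gT=(\PP^1)^m$ with $m\geq5$ and $\kappa=1$. Then $\rho=2$, and $Z_v$ has the equation
$$
v_0+\sum_{i=1}^m\big(v_ix_i+v_i'x_i^{-1}\big)=0\,.
$$
The ring $\bR$ is $\QQ[h_1,\ldots,h_m]/(h_1^2,\ldots,h_m^2,\,h_1+\ldots+h_m)$. Its part of degree $k\leq m/2$ is the irreducible representation of the symmetric group with partition $(m-k,k)$, and its higher parts vanish. By irreducibility the socle is the part of degree $\lfloor m/2\rfloor$. Hence
$$
\dim\AJ^p_v=\frac1{p+1}\binom{2p}{p}\quad\text{for }p=\lceil m/2\rceil\,,\qquad\AJ^p_v=0\quad\text{for all other }p\,.
$$
For instance, the cycles of codimension $3$ on the fivefold with $m=6$ have an Abel-Jacobi image of rank exactly $5$ in the intermediate Jacobian of $V_v$.}
\end{example}

\begin{example}\textup{
Take $\PP_\gT=(\PP^2)^3$ and $\kappa=1$, so that $m=6$ and $\rho=3$. Then
$$
\bR=\QQ[g,h]/(g^3,\,h^3,\,g^2h+gh^2)\,.
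$$
Its socle in degrees $\leq2$ is spanned by $g^2+gh+h^2$. So the image $\AJ^4_v$ of $CH^4(Y_v,2)$ has rank $1$, and $\AJ^p_v=0$ for $p\geq5$.}
\end{example}

\begin{remark}\textup{
For $\kappa=1$ the ring $\bR$ is dual to the space of affine stresses of the simplicial polytope $\Delta$. Murai, Novik and Zheng \cite{mnz} show that for $1\leq k<\lceil m/2\rceil-1$ the dimension of $\Soc_k$ is the number of minimal non-faces of cardinality $m-k+1$. In that range, theorem \ref{mainthm} produces as many independent cycles of codimension $p$ as there are primitive collections of cardinality $p+1$.}
\end{remark}

These results have three limits. They describe images of regulators and say nothing about their kernels. For $p<\kappa+\rho$ we obtain only a lower bound for $\AJ^p_v$, and example \ref{simplex} shows that infinite rank does occur for small $p$. Finally, over a number field we construct independent mixed motives, but we do not claim that an individual fibre carries no others.

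\end{document}
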